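\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[lined,boxed,ruled,linesnumbered,algo2e]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cost}{\mathrm{cost}}

\title{Chasing Convex Bodies by Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In convex body chasing, a player is shown convex subsets of $\R^d$ one at a time and must step into each before seeing the next. Friedman and Linial conjectured that the distance traveled can be kept within a factor of the hindsight optimum that depends only on $d$. Bubeck, Lee, Li and Sellke proved this with the factor $2^{30d}$. We give an elementary proof with the factor $\sqrt2\,d$. Unlike the earlier proofs of a linear bound, it does not use the work function. The player projects once onto each request, and updates a function on the unit sphere by comparing it with its mirror image.
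\end{abstract}

\section{Introduction}
Fix a starting point $x_0\in\R^d$. A \emph{request sequence} $\mathbf K=(K_1,K_2,\dots)$ is a finite or infinite sequence of nonempty closed convex subsets of $\R^d$, bounded or not.\footnote{Closedness is needed for a purely multiplicative bound. If every request is the same open half-space, with $x_0$ on its boundary, then the offline infimum is zero but every selector has to move. For sets that are not closed, one can chase their closures and shift the $t$-th answer into $K_t$ by at most $\varepsilon2^{-t}$. This adds at most $2\varepsilon$ to the cost.} An \emph{online selector} $S$ answers the $t$-th request with a point $x_t\in K_t$ determined by $K_1,\dots,K_t$. Its movement cost and the offline optimum are, in the Euclidean norm,
\[
\cost_S(\mathbf K)=\sum_{t\ge1}\|x_t-x_{t-1}\|\,,\qquad
\cost^*(\mathbf K)=\inf_{o_0=x_0,\ o_t\in K_t}\ \sum_{t\ge1}\|o_t-o_{t-1}\|\,.
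\]
The selector is \emph{$\omega$-competitive} when $\cost_S(\mathbf K)\le\omega\cdot\cost^*(\mathbf K)$ for all $\mathbf K$.

\begin{conjecture}[\cite{FL93}]
Every dimension $d$ admits an online selector with a finite competitive ratio.
\end{conjecture}

Bubeck, Lee, Li and Sellke \cite{BLLS19} settled the conjecture with the ratio $2^{30d}$. We reprove their theorem in the following stronger form.

\begin{theorem}\label{thm:main}
In every dimension $d\ge1$ there is a $\sqrt2\,d$-competitive online selector. In particular, there is a $2^{30d}$-competitive one.
\end{theorem}

\subsection{Motivation}
Convex body chasing is a basic model of online decisions with a switching cost. Up to a constant factor and one extra dimension, it contains the problem of chasing convex functions \cite{BLLS19}, which arises for instance in the management of data centers. One would therefore like to know how little is needed to solve it.

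The shortest solutions so far \cite{Sel20,AGGT20} start from the \emph{work function} $W_t(x)$, the least cost of serving $K_1,\dots,K_t$ and then going to $x$. They extract a point from $W_t$, and must then prove that this point lies in $K_t$. We show that both steps can be dropped. Our answer is a projection onto $K_t$, so it is feasible by definition. The state of the selector follows a one-line recursion, and no offline problem is solved or analyzed.

\subsection{Related works}
Friedman and Linial \cite{FL93} solved the planar case and proved a lower bound of order $\sqrt d$. Nested requests were treated in \cite{BBEKU18,ABCGL19,BKLLS20}. The general solution in \cite{BLLS19} combines phases at varying scales, Gr\"unbaum's inequality and an induction on the dimension.

Linear ratios were then found independently by Sellke \cite{Sel20} and by Argue, Gupta, Guruganesh and Tang \cite{AGGT20}. These are the simplest earlier proofs that we know, and the closest to ours. Sellke obtains the ratio $d$ by following the functional Steiner point of $W_t$. His proof uses the convexity of $W_t$, its concave conjugate $W_t^*$, the almost everywhere identification of $-\nabla W_t^*$ with a minimizer, a lemma placing these minimizers in $K_t$, and the divergence theorem. Argue et al.\ obtain $O(d)$ by following the Steiner point of a level set of $W_t$. They choose the level by doubling, prove feasibility by reflecting the level set, and bound the movement with the nested theorem of \cite{BKLLS20}. Christianson \cite{Chr26} recently proved an $\Omega(d)$ lower bound, so these results and Theorem~\ref{thm:main} have the optimal order.

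We borrow the following ideas.
\begin{itemize}
\item The center \eqref{eq:center} below is the classical formula for the Steiner point. Bounding its movement by telescoping a monotone sequence of functions is due to Bubeck, Klartag, Lee, Li and Sellke \cite{BKLLS20}.
\item Property (ii) below amounts to $g_t(\theta)\le W_t^*(-\theta)$. Comparing such a function with the offline cost by averaging over $\theta$ is due to Sellke \cite{Sel20}.
\item Pairing each direction with its mirror image, in order to place a Steiner point in a half-space, is the device of the second feasibility proof in \cite{AGGT20}.
\item Tracking an infeasible point and paying for detours to the requests appears in \cite{BLLS19}. Replacing a request by violated half-spaces is also familiar; see for example \cite[Appendix~A]{BBLS23}.
\end{itemize}
The new step, to our knowledge, is to make the reflection the algorithm itself. In \cite{AGGT20} a mirror inequality is derived from the work function, for every half-space containing the request. We impose such an inequality by hand, for a single half-space. This removes the work function, and with it the convex duality, the differentiation, the level sets and the doubling. The price is a factor $\sqrt2$ relative to \cite{Sel20}, whose result also covers other norms. We make no claim about running time.

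\subsection{Notation and convex geometry reminders}
If $x$ is the point of a closed convex set $K$ nearest to $z$, then
\begin{equation}\label{eq:proj}
\ip{x-z}{y-x}\ge0\qquad\text{for all }y\in K.
\end{equation}
Let $\Sph$ be the unit sphere of $\R^d$, and let $\E$ denote the average over a uniform $\theta\in\Sph$. By symmetry, $\E[\theta]=0$ and $\E[\theta\theta^\top]=\mathrm{Id}/d$. The \emph{center} of a bounded measurable function $g:\Sph\to\R$ is
\begin{equation}\label{eq:center}
c(g):=d\cdot\E[\,g(\theta)\,\theta\,]\in\R^d .
\end{equation}
The map $c$ is linear, and the function $\theta\mapsto\ip{\theta}{u}$ has center $u$ and mean zero. Nothing else will be needed, apart from the invariance of the uniform measure under reflections.

\section{Proof skeleton: a growing function on the sphere}
Besides its answers $x_t$, the selector keeps a function $g_t:\Sph\to\R$, whose center we denote by $z_t:=c(g_t)$. It starts from $g_0(\theta):=\ip{\theta}{x_0}$, so that $z_0=x_0$ and $\E[g_0]=0$.

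\subsection{Target properties}
Let $o_0=x_0$, $o_t\in K_t$ be an arbitrary offline path, and let $\ell_t:=\sum_{s=1}^t\|o_s-o_{s-1}\|$. We want three properties to hold at every time $t\ge1$:
\begin{enumerate}
\item[(i)] The function grows: $g_t\ge g_{t-1}$ on $\Sph$.
\item[(ii)] It stays below the offline path: $g_t(\theta)\le\ell_t+\ip{\theta}{o_t}$ for all $\theta\in\Sph$.
\item[(iii)] The center advances at least as far as the answer: $\ip{x_t-z_{t-1}}{z_t-x_t}\ge0$.
\end{enumerate}

\subsection{The potential argument}
The potential is the mean $\E[g_t]$.

\begin{lemma}\label{lem:pot}
An online selector satisfying (i), (ii) and (iii) is $\sqrt2\,d$-competitive.
\end{lemma}

\begin{proof}
If $\ip uv\ge0$, then $(\|u\|+\|v\|)^2\le2\|u\|^2+2\|v\|^2\le2\|u+v\|^2$. Hence (iii), followed by \eqref{eq:center} and (i), gives
\[
\|x_t-z_{t-1}\|+\|z_t-x_t\|\ \le\ \sqrt2\,\|z_t-z_{t-1}\|\ \le\ \sqrt2\,d\cdot\E[g_t-g_{t-1}]\,.
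\]
The polygonal line $z_0,x_1,z_1,\dots,x_T,z_T$ visits $x_0,x_1,\dots,x_T$ in order. Summing over $t$ and then averaging (ii) over $\theta$, we get
\[
\sum_{t=1}^T\|x_t-x_{t-1}\|\ \le\ \sqrt2\,d\cdot\E[g_T]\ \le\ \sqrt2\,d\cdot\ell_T\,.
\]
Take the supremum over $T$, and then the infimum over offline paths.
\end{proof}

\section{Reflection argument}

\subsection{The one-dimensional intuition}
On the line, (ii) says that $g(1)$ is a lower bound on $\ell+o$ and that $g(-1)$ is a lower bound on $\ell-o$. Suppose that a request forces $o\ge x$, where $x$ is to the right of the center. Then $\ell+o=(\ell-o)+2o\ge g(-1)+2x$, so we may raise $g(1)$ to $g(-1)+2x$. This moves the center $\frac12(g(1)-g(-1))$ to $x$. In higher dimension we do the same on every chord of the sphere that is parallel to the step toward the request.

\subsection{The update}
On receiving $K_t$, the selector answers with the point $x_t$ of $K_t$ nearest to $z_{t-1}$. Put
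\[
a:=x_t-z_{t-1}\,,\qquad \Sph^+:=\{\theta\in\Sph:\ip a\theta>0\}\,.
\]
For $\theta\in\Sph^+$, let $\bar\theta:=\theta-2\ip a\theta\,a/\|a\|^2$ be its mirror image in the hyperplane $a^\perp$. The new function is
\begin{equation}\label{eq:update}
g_t(\theta):=
\begin{cases}
\max\big\{\,g_{t-1}(\theta),\ g_{t-1}(\bar\theta)+\ip{\theta-\bar\theta}{x_t}\,\big\}&\text{if }\theta\in\Sph^+,\\[2pt]
g_{t-1}(\theta)&\text{otherwise.}
\end{cases}
\end{equation}
When $a=0$ the set $\Sph^+$ is empty and nothing changes. By induction each $g_t$ is bounded and measurable, so $z_t$ is well defined.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.1]
  \draw (0,0) circle (1.2);
  \draw[line width=1.6pt] (0,-1.2) arc (-90:90:1.2);
  \draw[dashed] (0,-1.5) -- (0,1.5);
  \draw[->] (0,0) -- (0.75,0) node[below] {$a$};
  \draw[dotted,thick] (145:1.2) -- (35:1.2);
  \fill (35:1.2) circle (1.8pt) node[above right] {$\theta$};
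  \fill (145:1.2) circle (1.8pt) node[above left] {$\bar\theta$};
  \node at (1.4,-0.85) {$\Sph^+$};
  \begin{scope}[xshift=6cm]
    \draw[fill=black!8] (1.1,-0.3) ellipse (1.1 and 0.6);
    \node at (1.3,-0.3) {$K_t$};
    \draw[dashed] (0,-1.5) -- (0,1.5);
    \draw[thick] (-1.6,-0.3) -- (0,-0.3) -- (0.55,1.05);
    \draw[dotted,thick] (-1.6,-0.3) -- (0.55,1.05);
    \fill (-1.6,-0.3) circle (1.8pt) node[below] {$z_{t-1}$};
    \fill (0,-0.3) circle (1.8pt) node[below left] {$x_t$};
    \fill (0.55,1.05) circle (1.8pt) node[right] {$z_t$};
  \end{scope}
\end{tikzpicture}
\caption{Left: the value at $\theta$ is raised using the value at $\bar\theta$. Right: the new center need not lie in $K_t$, but the angle at $x_t$ is at least a right angle.}
\end{figure}

\subsection{Proof of Theorem \ref{thm:main}}
The selector is online, and $x_t\in K_t$ by definition. Property (i) is immediate from \eqref{eq:update}. By Lemma~\ref{lem:pot}, it remains to check the other two.

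\medskip\noindent\emph{Property (ii).}
We use induction on $t$; at $t=0$ the inequality is an equality. Since $\ip{\theta}{o_{t-1}-o_t}\le\ell_t-\ell_{t-1}$, the induction hypothesis gives
\begin{equation}\label{eq:old}
g_{t-1}(\theta)\le\ell_t+\ip{\theta}{o_t}\qquad\text{for all }\theta\in\Sph.
\end{equation}
So only the second entry of the maximum in \eqref{eq:update} needs attention. For $\theta\in\Sph^+$, the vector $\theta-\bar\theta$ is a positive multiple of $a$, and $\ip a{x_t}\le\ip a{o_t}$ by \eqref{eq:proj}. Together with \eqref{eq:old} at $\bar\theta$, this yields
\[
g_{t-1}(\bar\theta)+\ip{\theta-\bar\theta}{x_t}\ \le\ \ell_t+\ip{\bar\theta}{o_t}+\ip{\theta-\bar\theta}{o_t}\ =\ \ell_t+\ip{\theta}{o_t}\,.
\]

\medskip\noindent\emph{Property (iii).}
We may assume $a\ne0$. The function $f(\theta):=g_t(\theta)-\ip{\theta}{x_t}$ has center $z_t-x_t$. For $\theta\in\Sph^+$ we have $\ip a{\bar\theta}=-\ip a\theta<0$, so $g_t(\bar\theta)=g_{t-1}(\bar\theta)$, and \eqref{eq:update} gives $f(\theta)\ge f(\bar\theta)$. The reflection maps $\Sph^+$ onto the opposite open hemisphere and preserves measure. Therefore
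\[
\ip a{z_t-x_t}\ =\ d\cdot\E\big[\ip a\theta f(\theta)\big]\ =\ d\cdot\E\big[\mathbf 1_{\Sph^+}(\theta)\,\ip a\theta\,\big(f(\theta)-f(\bar\theta)\big)\big]\ \ge\ 0\,.
\]
This proves the ratio $\sqrt2\,d$, which is less than $2^{30d}$ for every $d\ge1$. \qed

\bigskip
\begin{algorithm2e}[H]
\caption{$\mathtt{Reflect}(x_0)$}
\DontPrintSemicolon
$g\gets\ip{\cdot}{x_0}$\;
\For{each request $K$}{
  $z\gets d\cdot\E[g(\theta)\,\theta]$\;
  Answer with the point $x$ of $K$ nearest to $z$.\;
  For all $\theta\in\Sph$ with $\ip{x-z}{\theta}>0$, set $g(\theta)\gets\max\{g(\theta),\,g(\bar\theta)+\ip{\theta-\bar\theta}{x}\}$, where $\bar\theta$ is the mirror image of $\theta$ in $(x-z)^\perp$.\;
}
\end{algorithm2e}

\begin{thebibliography}{9}

\bibitem{ABCGL19}
C.~J. Argue, S.~Bubeck, M.~B. Cohen, A.~Gupta, and Y.~T. Lee.
A nearly-linear bound for chasing nested convex bodies.
In \emph{SODA}, 2019. arXiv:1806.08865.

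\bibitem{AGGT20}
C.~J. Argue, A.~Gupta, G.~Guruganesh, and Z.~Tang.
Chasing convex bodies with linear competitive ratio.
In \emph{SODA}, 2020. arXiv:1905.11877.

\bibitem{BBEKU18}
N.~Bansal, M.~B\"ohm, M.~Eli\'a\v{s}, G.~Koumoutsos, and S.~W. Umboh.
Nested convex bodies are chaseable.
In \emph{SODA}, 2018. arXiv:1707.05527.

\bibitem{BBLS23}
S.~Bhattacharya, N.~Buchbinder, R.~Levin, and T.~Saranurak.
Chasing positive bodies.
In \emph{FOCS}, 2023. arXiv:2304.01889.

\bibitem{BKLLS20}
S.~Bubeck, B.~Klartag, Y.~T. Lee, Y.~Li, and M.~Sellke.
Chasing nested convex bodies nearly optimally.
In \emph{SODA}, 2020. arXiv:1811.00999.

\bibitem{BLLS19}
S.~Bubeck, Y.~T. Lee, Y.~Li, and M.~Sellke.
Competitively chasing convex bodies.
In \emph{STOC}, 2019. arXiv:1811.00887.

\bibitem{Chr26}
N.~Christianson.
A linear lower bound for convex body chasing in every norm.
arXiv:2610.32670, 2026.

\bibitem{FL93}
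J.~Friedman and N.~Linial.
On convex body chasing.
\emph{Discrete \& Computational Geometry}, 9:293--321, 1993.

\bibitem{Sel20}
M.~Sellke.
Chasing convex bodies optimally.
In \emph{SODA}, 2020. arXiv:1905.11968.

\end{thebibliography}

\end{document}
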